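# Tensor powers of the tangent bundle of generalised Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalised Grassmannians on which all tensor powers, and hence all Schur functors, of the tangent bundle have no higher cohomology. They are the (co)minuscule and (co)adjoint varieties and the orthogonal Grassmannians $\operatorname{OGr}(n-1,2n+1)$. This strengthens the vanishing theorem of Belmans and Smirnov for exterior powers. On every other generalised Grassmannian all sufficiently large tensor powers have non-zero first cohomology, which we detect using curves of arithmetic genus one. We also obtain the classification for two-step flag varieties in type A.

## 1. Introduction

The Borel–Weil–Bott theorem [Bo] computes the cohomology of the irreducible equivariant vector bundles on a partial flag variety $X=G/P$. Here $G$ is a simple algebraic group over an algebraically closed field $\mathbf k$ of characteristic 0. The tangent bundle $\mathrm T_X$ is rarely completely reducible, so much less is known about the bundles constructed from it.

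Its symmetric powers never have higher cohomology, by Grauert–Riemenschneider vanishing. Its exterior powers compute Hochschild cohomology, through the Hochschild–Kostant–Rosenberg decomposition
$$\mathrm{HH}^i(X)\cong\bigoplus_{p+q=i}\mathrm H^q(X,\textstyle\bigwedge^p\mathrm T_X).$$
Belmans and Smirnov call $X$ *Hochschild global* if only the terms with $q=0$ are non-zero. They prove this for (co)minuscule and (co)adjoint varieties [BS, Theorem A].

We study a stronger property. We call $X$ *tensor global* if
$$\mathrm H^q(X,\mathrm T_X^{\otimes m})=0\qquad\forall q\geq1,\ m\geq0.$$
Equivalently, no Schur functor of $\mathrm T_X$ has higher cohomology. We decide this for all *generalised Grassmannians*, that is, whenever $P$ is maximal. As in [BS], the varieties $(\mathrm B_n,\alpha_n)$, $(\mathrm C_n,\alpha_1)$ and $(\mathrm G_2,\alpha_1)$ are regarded as cominuscule varieties of their full automorphism groups.

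**Vanishing.** Write $\mathcal E^\lambda$ for the irreducible equivariant bundle with highest weight $\lambda$.

**Theorem A (Vanishing).** *Let $X$ be a generalised Grassmannian which is (co)minuscule, (co)adjoint, or of the form $\operatorname{OGr}(n-1,2n+1)$. Then for every $G$-dominant weight $\lambda$*
$$\mathrm H^q(X,\mathrm T_X^{\otimes m}\otimes\mathcal E^\lambda)=0\qquad\forall q\geq1,\ m\geq0.\tag{1.1}$$
*In particular $X$ is tensor global.*

The proof in [BS] shows that no composition factor of $\bigwedge^p\mathrm T_X$ has higher cohomology. This fails for tensor powers. On an adjoint generalised Grassmannian, with highest root $\Theta=\omega_k$, the factor $\mathcal E^{2(\Theta-\alpha_k)}$ of $\mathrm T_X^{\otimes2}$ already has non-zero $\mathrm H^1$. We account for the cancellations by using left resolutions of $\mathrm T_X$.

As a special case we settle the family left open in [BS, Remark 1] and in [Fo]. It has to be excluded from [BS, Conjecture F].

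**Corollary B.** *The orthogonal Grassmannians $\operatorname{OGr}(n-1,2n+1)$ are Hochschild global.*

**Non-vanishing.** The list in Theorem A is complete, and the failure is always visible in degree one.

**Theorem C (Non-vanishing).** *Let $X$ be a generalised Grassmannian not covered by Theorem A. Then*
$$\mathrm H^1(X,\mathrm T_X^{\otimes m})\neq0\qquad\forall m\gg0.\tag{1.2}$$

The classification has a geometric meaning. Let $\mathfrak n\subset\mathfrak g=\operatorname{Lie}G$ be the nilradical of $\operatorname{Lie}P$.

**Corollary D.** *Let $X$ be a generalised Grassmannian and $r\geq\dim X$. The normalisation of $G\cdot\mathfrak n^{\oplus r}\subset\mathfrak g^{\oplus r}$ has rational singularities if and only if $X$ is one of the varieties in Theorem A.*

**Two-step flag varieties.** The vanishing theorem in [BS] also covers the adjoint variety in type A, which has Picard rank two. It is the case $n_1=n_3=1$ of the following result. The assumption $n_1\leq n_3$ is no restriction, by duality.

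**Theorem E (Two-step flags).** *Let $X$ be the variety of flags $U_1\subset U_2\subset V$ whose successive quotients have positive dimensions $n_1,n_2,n_3$, with $n_1\leq n_3$. Then (1.1) holds for all dominant $\lambda$ if*
$$n_2=1,\qquad\text{or}\quad n_1=1\text{ and }n_2=2,\qquad\text{or}\quad n_1=1\text{ and }n_3\leq4.$$
*In all other cases (1.2) holds.*

We do not obtain a classification for the remaining non-maximal parabolic subgroups.

**Related works.** As explained in [BS], their vanishing theorem for generalised Grassmannians also follows from work of Konno. The cominuscule case of Theorem A is immediate from their weight computation, and the corresponding case of Corollary D goes back to Kempf [Ke].

Vilonen and Xue [VX] study tensor powers of the tangent bundle of full flag varieties. They show that $\mathrm{SL}_3/B$ is tensor global and that $\mathrm{SL}_6/B$ is not. The link with rational singularities, and the resolution of $\mathrm T_X^{\otimes m}$ by tensor powers of the isotropy Lie algebra, come from their paper.

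Fonarev [Fo] proves that the isotropic Grassmannians in Theorem C are not Hochschild global. Computer calculations in [BS] give the same for the exceptional types other than $\mathrm E_8$. Those varieties were therefore known not to be tensor global. Theorem C adds type $\mathrm E_8$ and the statement in degree one, without a computer. For $\bigwedge^2\mathrm T_{\operatorname{OGr}(3,9)}$ the vanishing was checked by Hemelsoet, as reported in [BS].

**Structure of the paper.** Section 2 contains notation and the basic estimates. In Section 3 we prove Theorem A and the vanishing in Theorem E. In Section 4 we prove Theorem C, Corollary D and the non-vanishing in Theorem E.

## 2. Preliminaries

### 2.1. Setup and notation

We follow the conventions of [BS]. The group $G$ is simply connected, with maximal torus $T$, roots $\mathrm R$, Weyl group $\mathrm W$, and simple roots $\alpha_i$ labelled as in Bourbaki. The parabolic $P$ contains the negative Borel subgroup and has Levi factor $L$, so that $\mathfrak p=\mathfrak l\oplus\mathfrak n$. If $P$ is maximal, $\alpha_k$ is the simple root which is not a root of $L$. We scale the invariant scalar product so that long roots have squared length 2.

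We identify equivariant vector bundles with representations of $P$. Then $\mathrm T_X=\mathfrak g/\mathfrak p$, and its set of weights is $\mathrm R_X=\mathrm R^+\setminus\mathrm R_L^+$.

For $w\in\mathrm W$ let $\mathrm I(w)=\{\gamma\in\mathrm R^+\mid w^{-1}\gamma<0\}$. If $w=s_{i_1}\cdots s_{i_\ell}$ is reduced, this set consists of the roots
$$\gamma_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j}),\qquad j=1,\dots,\ell,\tag{2.1}$$
and their sum is $\rho-w\rho$. The minimal length coset representatives form the set ${}^{\mathfrak l}\mathrm W=\{w\mid \mathrm I(w)\subseteq\mathrm R_X\}$. It is closed under taking initial segments of reduced words.

### 2.2. Bounding the cohomological degree

**Definition 1.** For an equivariant bundle $\mathcal F$ we write $\operatorname{amp}\mathcal F\leq a$, and say that $\mathcal F$ has *amplitude* at most $a$, if $\mathrm H^q(X,\mathcal F\otimes\mathcal E^\lambda)=0$ for all $q>a$ and all $G$-dominant $\lambda$.

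This condition is preserved by extensions, direct summands, and tensor products with representations of $G$. By the long exact sequence, if $\mathcal F$ has a finite left resolution $\mathcal F_\bullet$, then
$$\operatorname{amp}\mathcal F_i\leq a+i\ \text{ for all }i\quad\Longrightarrow\quad\operatorname{amp}\mathcal F\leq a.\tag{2.2}$$

We say that $w\in{}^{\mathfrak l}\mathrm W$ *occurs* in $\mathcal F$ if there are $G$-dominant weights $\lambda,\nu$ and a weight $\beta$ of $\mathcal F$ with
$$\lambda+\beta+\rho=w(\nu+\rho).\tag{2.3}$$
In this situation we always write $\xi=\lambda+\rho$ and $\eta=\xi+\beta$. The weight $\eta$ is regular and strictly $L$-dominant, and $\ell(w)=\#\{\gamma\in\mathrm R_X\mid(\eta,\gamma)<0\}$.

**Lemma 2.**

1. *If every $w$ occurring in $\mathcal F$ has length at most $a$, then $\operatorname{amp}\mathcal F\leq a$.*
2. *If (2.3) holds and $h$ is a non-negative linear combination of elements of $\mathrm I(w)$, then*
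$$-(\beta,h)\geq\sum_{\gamma\in\mathrm I(w)}(\gamma,h).\tag{2.4}$$

*Proof.* Each composition factor of $\mathcal F\otimes\mathcal E^\lambda$ is of the form $\mathcal E^{\lambda+\beta}$ for a weight $\beta$ of $\mathcal F$. So (1) follows from Borel–Weil–Bott. For (2), equation (2.3) gives
$$-(\beta,h)=(\lambda,h)-(\nu,w^{-1}h)+(\rho-w\rho,h),$$
and we have $(\lambda,h)\geq0\geq(\nu,w^{-1}h)$. ∎

## 3. Vanishing for tensor powers

We have to show that $\operatorname{amp}\mathrm T_X^{\otimes m}\leq0$. Sections 3.1 to 3.4 together cover all varieties in Theorem A.

### 3.1. Vanishing for cominuscule varieties

This is the argument of [BS]. For $\gamma\in\mathrm R_X$ the sum $\gamma+\alpha_k$ is not a root, so $(\gamma,\alpha_k)\geq0$. Hence $(\eta,\alpha_k)>0$ whenever $\beta$ is a weight of $\mathrm T_X^{\otimes m}$. Every $w\neq1$ in ${}^{\mathfrak l}\mathrm W$ has $\alpha_k\in\mathrm I(w)$, so only $w=1$ occurs.

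### 3.2. Vanishing for isotropic Grassmannians

Let $X$ parametrise isotropic $k$-dimensional subspaces of $V$. We assume $k\leq n-1$ in types $\mathrm B_n$ and $\mathrm C_n$, and $k\leq n-2$ in type $\mathrm D_n$. We use the standard coordinates $e_1,\dots,e_n$, so the tautological subbundle $\mathcal U$ has weights $-e_1,\dots,-e_k$. Put $\mathcal Q=V/\mathcal U$ and $\mathcal W=\mathcal U^\perp/\mathcal U$.

In the orthogonal case $\mathfrak g=\bigwedge^2V$ and $\mathfrak p=\mathcal U\wedge V+\bigwedge^2\mathcal U^\perp$. This gives an exact sequence
$$0\to\mathcal K\to\textstyle\bigwedge^2\mathcal Q\to\mathrm T_X\to0,\qquad\mathcal K=\bigwedge^2\mathcal W.$$
In the symplectic case the same holds with $\operatorname{Sym}^2$ in place of $\bigwedge^2$.

Taking tensor powers gives a left resolution of $\mathrm T_X^{\otimes m}$. Its $a$th term is a sum of direct summands of $\mathcal K^{\otimes a}\otimes\mathcal Q^{\otimes2(m-a)}$. We resolve each factor $\mathcal Q$ in turn by $\mathcal U\to V$. By (2.2) it then suffices to prove
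$$\operatorname{amp}(\mathcal K^{\otimes a}\otimes\mathcal U^{\otimes c})\leq a+c\qquad\forall a,c\geq0.\tag{3.1}$$

The next lemma bounds inversions by displacements, in the spirit of the Diaconis–Graham inequality [DG].

**Lemma 3.** *Assume (2.3), with $\beta\in\mathbb Z^n$ and $\beta_i\leq0$ for $i\leq k$. Put $t_i=\#\{j>k\mid|\eta_j|>\xi_i\}$. Then $\ell(w)\leq\sum_{i\leq k}(|\beta_i|+t_i)$.*

*Proof.* All coordinates of $\xi$ and $\eta$ lie in one set $\Lambda$, which is $\mathbb Z$ or $\frac12+\mathbb Z$. By regularity the $|\eta_j|$ are distinct, and in types B and C they are non-zero.

Fix $i\leq k$. Consider the roots $\gamma$ with $(\eta,\gamma)<0$ among
$$e_i\mp e_j\ \ (j>k),\qquad e_{i'}+e_i\ \ (i'<i),\qquad e_i\text{ or }2e_i\ \ (\text{types B, C}).$$
It suffices to show that there are at most $|\beta_i|+t_i$ of them. Attach to them the numbers $z=\pm\eta_j$, $z=-\eta_{i'}$ and $z=0$ respectively. The condition $(\eta,\gamma)<0$ says that $z>\eta_i$.

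Discard the roots $e_i\mp e_j$ with $z>\xi_i$, of which there are at most $t_i$. If $z=-\eta_{i'}>\xi_i$, replace $z$ by $\eta_{i'}$, which satisfies $\eta_i<\eta_{i'}<0$. All remaining numbers now lie in $(\eta_i,\xi_i]$. We want an injection into
$$J=\Lambda\cap(\eta_i,\xi_i],\qquad\#J=|\beta_i|.$$
By regularity, $\gamma\mapsto z$ is such an injection, except in the following two situations. Both require $\eta_i<0$.

- In type B with $\Lambda=\frac12+\mathbb Z$, the root $e_i$ is sent to $0\notin\Lambda$.
- In type D with $\eta_n=0$, both roots $e_i\pm e_n$ are sent to $0$.

In each situation it suffices to find one unused element of $J$. If $-\eta_i\leq\xi_i$, take $-\eta_i$. Otherwise $J$ contains $\Lambda\cap[-\xi_i,\xi_i]$. In the first situation $\xi_i\geq n-k+\frac12$. In the second $\xi_i\geq n-k$, and only $n-k-1$ of the $\eta_j$ with $j>k$ are non-zero. So in both there is a $y\in\Lambda\cap(0,\xi_i]$ different from all $|\eta_j|$ with $j>k$. At most one of $\pm y$ is used, because at most one index $i'$ has $|\eta_{i'}|=y$. ∎

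**Proposition 4.** *The bound (3.1) holds if $k=2$, and if $X=\operatorname{OGr}(n-1,2n+1)$.*

*Proof.* A weight $\beta$ of $\mathcal K^{\otimes a}\otimes\mathcal U^{\otimes c}$ satisfies
$$\beta_i\leq0\ \ (i\leq k),\qquad\sum_{i\leq k}|\beta_i|=c,\qquad\sum_{j>k}|\beta_j|\leq2a.$$
By Lemmas 2 and 3 it is enough to show that $\sum_it_i\leq a$.

For $\operatorname{OGr}(n-1,2n+1)$ the bundle $\mathcal W$ has rank 3. So $\mathcal K$ has weights $0,\pm e_n$, and $|\beta_n|\leq a$. As $\eta_n>0$, the sum $\sum t_i$ counts the $\xi_i$ in the interval $(\xi_n,\eta_n)$. It is therefore at most $|\beta_n|\leq a$.

Now let $k=2$, and put $t=t_2\geq t_1$. The sequence $|\eta_3|,\dots,|\eta_n|$ is strictly decreasing. For $1\leq j\leq t$ we therefore have
$$|\eta_{2+j}|\geq\xi_2+(t-j+1),\qquad|\xi_{2+j}|\leq\xi_2-j.$$
Thus $|\beta_{2+j}|\geq t+1$, and $2a\geq t(t+1)$. If $t_1<t$, then $t_1+t_2\leq2t-1\leq t(t+1)/2\leq a$.

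If $t_1=t$, we can replace $\xi_2$ by $\xi_1\geq\xi_2+1$ in the first inequality, which gives $2a\geq t(t+2)$. This implies $a\geq2t$, where for $t=1$ we use that $a$ is an integer. ∎

### 3.3. Vanishing for exceptional adjoint varieties

Here $\omega_k=\Theta$ is the highest root, and we use the resolution $\mathfrak p\to\mathfrak g$ of $\mathrm T_X$. We substitute it for only a bounded number $a_0$ of tensor factors, so that only short elements of ${}^{\mathfrak l}\mathrm W$ have to be inspected.

Table 1 defines $a_0$ and lists all elements of ${}^{\mathfrak l}\mathrm W$ of length $a_0+1$. They are generated by the usual rule: for $w\in{}^{\mathfrak l}\mathrm W$, the element $ws_i$ is a longer element of ${}^{\mathfrak l}\mathrm W$ exactly when $(w^{-1}\omega_k,\alpha_i)>0$. In type E the last column lists all pairs $ij$ with $(\gamma_i,\gamma_j)=0$, in the notation (2.1).

| type | $a_0$ | reduced word | orthogonal pairs |
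|---|---|---|---|
| $(\mathrm G_2,\alpha_2)$ | 1 | $2\,1$ | |
| $(\mathrm F_4,\alpha_1)$ | 2 | $1\,2\,3$ | |
| $(\mathrm E_6,\alpha_2)$ | 4 | $2\,4\,3\,5\,1$ | 34, 45 |
| | | $2\,4\,5\,3\,6$ | 34, 45 |
| | | $2\,4\,3\,5\,4$ | 34, 25 |
| $(\mathrm E_7,\alpha_1)$ | 6 | $1\,3\,4\,2\,5\,6\,7$ | 45, 46, 47 |
| | | $1\,3\,4\,2\,5\,6\,4$ | 45, 46, 67, 37 |
| | | $1\,3\,4\,2\,5\,4\,3$ | 45, 36, 27 |
| $(\mathrm E_8,\alpha_8)$ | 7 | $8\,7\,6\,5\,4\,2\,3\,1$ | 67, 68 |
| | | $8\,7\,6\,5\,4\,2\,3\,4$ | 67, 58 |

*Table 1. Coset representatives of length $a_0+1$.*

**Lemma 5.** *Let $w\in{}^{\mathfrak l}\mathrm W$ have length $\ell$ with $1\leq\ell\leq a_0+1$. There is a non-negative linear combination $h$ of elements of $\mathrm I(w)$ such that*

1. *$|(\delta,h)|\leq1$ for all $\delta\in\mathrm R$;*
2. *$\sum_{\gamma\in\mathrm I(w)}(\gamma,h)>\ell-1$;*
3. *if $\ell=a_0+1$, then $(\delta,h)\geq0$ for all $\delta\in\mathrm R_X$.*

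*Proof.* If $\delta\in\mathrm R_X\setminus\{\Theta\}$, then $\Theta-\delta$ is a root. So (3) follows from (1) once $(\Theta,h)=1$. Since $\mathrm R=-\mathrm R$, for (1) we only need the upper bound. We will use that $(\delta,\gamma)\leq1$ when $\gamma$ is a long root and $\delta\neq\gamma$.

The element $w$ is an initial segment of an element in the table, where $s_k$ appears only as the first letter. Hence $(\Theta,\gamma)=1$ for all $\gamma\in\mathrm I(w)$. Two such roots have non-negative scalar product, as otherwise their sum $\Theta$ would lie in $\mathrm I(w)$.

First suppose that $\mathrm I(w)$ consists of long roots with pairwise scalar products 1. By the table $\ell\leq a_0$. Take $h=\frac1{\ell+1}\sum_{\gamma\in\mathrm I(w)}\gamma$. Then $(\gamma,h)=1$ for $\gamma\in\mathrm I(w)$, and $(\delta,h)<1$ for all other roots.

In types $\mathrm G_2$ and $\mathrm F_4$ only the element in the table remains. For $\mathrm G_2$ take the short root $h=\alpha_1+\alpha_2$, whose scalar products with $\mathrm I(w)$ are $1,\frac23$. For $\mathrm F_4$ take the short root $h=\alpha_1+\alpha_2+\alpha_3$, whose scalar products are $1,1,1$. In both cases (1) holds and $(\Theta,h)=1$.

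In type E, join two elements of $\mathrm I(w)$ by an edge if they are orthogonal. By the table this graph is a forest, and the case without edges was treated above. Let $J$ be a connected component with $j\geq2$ vertices, and put $h=\frac1j\sum_{\gamma\in J}\gamma$. Then $(\Theta,h)=1$. The bound $(\delta,h)\leq1$ is clear for $\delta\notin J$. It also holds for $\delta\in J$, because $\delta$ is orthogonal to some other element of $J$. Finally $J$ is a tree, so
$$\sum_{\gamma\in\mathrm I(w)}(\gamma,h)=\frac1j\sum_{\gamma\in J}(\ell+1-\deg\gamma)=\ell-1+\frac2j.\qquad∎$$

**Proposition 6.** *For $m\geq0$ and $0\leq a\leq a_0$ we have $\operatorname{amp}(\mathrm T_X^{\otimes m}\otimes\mathfrak p^{\otimes a})\leq a$.*

*Proof.* Suppose that an element $w$ of length greater than $a_0$ occurs. Apply Lemma 5 to an initial segment of $w$ of length $a_0+1$. By (1) and (3), the left-hand side of (2.4) is at most $a$. By (2) and (3), the right-hand side exceeds $a_0$. This is a contradiction, which in particular proves the case $a=a_0$.

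Let $m=0$, and suppose that $w$ occurs with $1\leq\ell(w)\leq a_0$. Then (2.4) and Lemma 5 give $a>\ell(w)-1$. This proves the case $m=0$.

The remaining cases follow by induction on $m$, applying (2.2) to
$$0\to\mathrm T_X^{\otimes m}\otimes\mathfrak p^{\otimes(a+1)}\to\mathfrak g\otimes\mathrm T_X^{\otimes m}\otimes\mathfrak p^{\otimes a}\to\mathrm T_X^{\otimes(m+1)}\otimes\mathfrak p^{\otimes a}\to0.\qquad∎$$

The case $a=0$ is the required vanishing.

### 3.4. Vanishing for the coadjoint variety $(\mathrm F_4,\alpha_4)$

In this case we also resolve $\mathfrak p$. In Bourbaki's coordinates $\omega_4=e_1$, $\alpha_3=e_4$ and $\alpha_4=\frac12(1,-1,-1,-1)$.

Let $V$ be the 26-dimensional representation, with invariant bilinear form $b$. Its weights are zero and the short roots. A lowest weight vector $v$ spans the subbundle $\mathcal O(-1)$, of weight $-e_1$. Consider the $P$-equivariant map
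$$V\otimes\mathcal O(-1)\to\mathfrak g^\vee\cong\mathfrak g,\qquad u\otimes v\mapsto\big(x\mapsto b(xv,u)\big).$$
Its image is the orthogonal complement of the annihilator $[\mathfrak l,\mathfrak l]\oplus\mathfrak n$ of $v$. This complement is the sum of $\mathfrak n$ and the centre of $\mathfrak l$. Writing $\mathcal N$ for the kernel, we get an exact sequence
$$0\to\mathcal N\to V\otimes\mathcal O(-1)\to\mathfrak p\to\mathfrak l'\to0,\tag{3.2}$$
where the weights of $\mathfrak l'$ are zero and the roots of $L$.

**Proposition 7.** *Let $\mathcal F=\mathcal O(-a_1)\otimes\mathfrak l'^{\otimes a_2}\otimes\mathcal N^{\otimes a_3}$ with $a_i\geq0$ and $a=a_1+a_2+2a_3\leq3$. Then $\operatorname{amp}(\mathrm T_X^{\otimes m}\otimes\mathcal F)\leq a$ for all $m\geq0$.*

*Proof.* The only elements of ${}^{\mathfrak l}\mathrm W$ of lengths 2 and 3 are $s_4s_3$ and $s_4s_3s_2$. We have
$$\mathrm I(s_4s_3s_2)=\{\alpha_4,\ \alpha_3+\alpha_4,\ h\},\qquad h=e_1-e_2,$$
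and these three roots have scalar products $1,1,2$ with $h$.

The function $(-,h)$ is non-negative on $\mathrm R_X$. It is at least $-1$ on the weights of $V$, $\mathcal O(-1)$ and $\mathfrak l'$, and hence at least $-2$ on those of $\mathcal N$. If an element of length at least 3 occurred in $\mathrm T_X^{\otimes m}\otimes\mathcal F$, then (2.4) would give $a\geq4$. So no such element occurs, which proves the cases $a=2,3$.

Next let $m=0$. The case $a=0$ is Borel–Weil–Bott. For $a=1$ it remains to exclude $s_4s_3$. Apply (2.4) with $\alpha_4+(\alpha_3+\alpha_4)=e_1-e_2-e_3$ in place of $h$. The right-hand side is 3, whereas the left-hand side is at most 2 for the weights of $\mathcal O(-1)$ and $\mathfrak l'$.

For $a\leq1$ we now use induction on $m$. Put $\mathcal F'=\mathrm T_X^{\otimes m}\otimes\mathcal F$. Tensoring (3.2) with $\mathcal F'$ gives $\operatorname{amp}(\mathfrak p\otimes\mathcal F')\leq a+1$. Hence $\operatorname{amp}(\mathrm T_X\otimes\mathcal F')\leq a$ by (2.2). ∎

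This completes the proof of Theorem A. Corollary B follows because $\bigwedge^p\mathrm T_X$ is a direct summand of $\mathrm T_X^{\otimes p}$.

### 3.5. Vanishing for two-step flag varieties

Let $X$ be as in Theorem E, with tautological bundles $\mathcal U_1\subset\mathcal U_2\subset V$. Put $\mathcal K=\mathcal End(\mathcal U_2/\mathcal U_1)$. There is an exact sequence
$$0\to\mathcal K\to\mathcal U_2^\vee\otimes V/\mathcal U_1\to\mathrm T_X\to0.$$
We resolve $V/\mathcal U_1$ by $\mathcal U_1\to V$, and $\mathcal U_2^\vee$ by $(V/\mathcal U_2)^\vee\to V^\vee$. As in Section 3.2, the vanishing in Theorem E then follows from the next statement.

**Proposition 8.** *In the three cases listed in Theorem E, for all $a,c,c'\geq0$,*
$$\operatorname{amp}\big(\mathcal K^{\otimes a}\otimes\mathcal U_1^{\otimes c}\otimes((V/\mathcal U_2)^\vee)^{\otimes c'}\big)\leq a+c+c'.$$

*Proof.* Write weights as integer vectors, and divide the coordinates into consecutive blocks $I_1,I_2,I_3$ of sizes $n_1,n_2,n_3$. The letters $i,j,l$ denote elements of $I_1,I_2,I_3$ respectively. The weights of $\mathcal U_1$ are the $-e_i$, and those of $(V/\mathcal U_2)^\vee$ are the $e_l$.

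For a weight $\beta$ of our bundle, the $\beta_i$ are non-positive with sum $-c$, and the $\beta_l$ are non-negative with sum $c'$. The $\beta_j$ have sum zero, and the positive ones among them have sum at most $a$.

Assume (2.3). Then $\ell(w)$ is the number of pairs $x<y$ with $\eta_x<\eta_y$. We divide these pairs into three groups.

- For fixed $i$, there are at most $|\beta_i|$ pairs $(i,y)$ with $\eta_i<\eta_y\leq\xi_i$.
- For fixed $l$, consider the pairs $(i,l)$ with $\xi_i<\eta_l$ and the pairs $(j,l)$ with $\xi_l\leq\eta_j<\eta_l$. There are at most $\beta_l$ of them. This is clear if there are none of the first kind. Otherwise the interval $[\xi_l,\eta_l)$ contains all $n_2$ integers $\xi_j$ as well as the relevant $\xi_i$.
- The remaining pairs are counted by $d=\#\{(i,j)\mid\eta_j>\xi_i\}$ and $d'=\#\{(j,l)\mid\eta_j<\xi_l\}$.

It remains to show that $d+d'\leq a$. If $n_2=1$, then $\eta_j=\xi_j$ and $d=d'=0$.

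Let $n_1=1$. As in Proposition 4, the first $d$ indices $j$ have $\beta_j\geq d+1$, so
$$d(d+1)\leq a.$$
Let $t$ be the number of indices $j$ contributing to $d'$. For such an index, the interval $(\eta_j,\xi_j]$ contains $\xi_j$ and all $\xi_l>\eta_j$. Summing over these indices gives
$$d'+t\leq a.$$
If $d\leq t$ we are done, so assume $d>t$. If $n_2=2$, then $d+t\leq2$ forces $t=d'=0$. If $n_3\leq4$, then $d'\leq4t\leq(t+1)^2\leq d^2$. In both cases $d+d'\leq d(d+1)\leq a$. ∎

## 4. On the non-vanishing of the first cohomology

### 4.1. A geometric criterion

Let $Z_r=G\times^P\mathfrak n^{\oplus r}$ be the total space of $\Omega_X^{\oplus r}$, and let $\pi\colon Z_r\to\mathfrak g^{\oplus r}$ be the natural projective morphism. Then
$$\mathrm H^q(Z_r,\mathcal O)=\bigoplus_{m\geq0}\mathrm H^q\big(X,\operatorname{Sym}^m(\mathrm T_X^{\oplus r})\big).\tag{4.1}$$
The bundle $\operatorname{Sym}^m(\mathrm T_X^{\oplus r})$ is a direct summand of a sum of copies of $\mathrm T_X^{\otimes m}$.

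For $x\in X$ let $\mathfrak n_x$ be the nilradical of its isotropy Lie algebra. For a subspace $\mathfrak a\subseteq\mathfrak g$ put
$$X_{\mathfrak a}=\{x\in X\mid\mathfrak a\subseteq\mathfrak n_x\},$$
with its reduced structure. This is the reduced fibre of $\pi$ over any tuple spanning $\mathfrak a$.

**Proposition 9.** *Suppose that a connected component $C$ of $X_{\mathfrak a}$ is a curve with $\mathrm H^1(C,\mathcal O_C)\neq0$. Then $\mathrm H^1(Z_r,\mathcal O)\neq0$ for all $r\geq\dim X$, and (1.2) holds.*

*Proof.* We have $0<\dim\mathfrak a\leq\dim X$, so $\mathfrak a$ is spanned by a non-zero tuple $y\in\mathfrak g^{\oplus r}$. Let $C_j$ be the connected component containing $C$ of the $j$th infinitesimal neighbourhood of $\pi^{-1}(y)$. These schemes have dimension one. Hence the restriction maps between the groups $\mathrm H^1(C_j,\mathcal O)$, and those to $\mathrm H^1(C,\mathcal O)$, are surjective. By the theorem on formal functions, $y$ lies in the support of $\mathrm R^1\pi_*\mathcal O$.

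Thus $\mathrm H^1(Z_r,\mathcal O)$ is a finitely generated graded module over the polynomial ring $\mathbf k[\mathfrak g^{\oplus r}]$ which is not of finite length. Such a module is non-zero in all large degrees, and we conclude by (4.1). ∎

We now construct such a curve in each of the remaining cases.

### 4.2. Non-vanishing in types A and C

**Lemma 10.** *For $X=\operatorname{SGr}(k,2n)$ with $3\leq k\leq n-1$, some $X_{\mathfrak a}$ is an elliptic curve.*

*Proof.* Identify $\mathfrak g$ with $\operatorname{Sym}^2V$. Then $\mathfrak n_U$ is the kernel of $\operatorname{Sym}^2U^\perp\to\operatorname{Sym}^2(U^\perp/U)$. Choose an isotropic subspace $U_0\oplus E$ with $\dim U_0=k-3$ and $\dim E=4$. Two general elements $q_1,q_2\in\operatorname{Sym}^2E$ cut out an elliptic curve $C$ in the space of hyperplanes of $E$. Put $\mathfrak a=\operatorname{Sym}^2U_0+\langle q_1,q_2\rangle$.

If $U\in X_{\mathfrak a}$, then $U_0\subseteq U$. Also $E\subseteq U^\perp$, because $q_1$ has rank 4. Both $q_i$ vanish in $\operatorname{Sym}^2(E/E\cap U)$, so every hyperplane containing $E\cap U$ lies on $C$. As $C$ contains no line, $\dim(E\cap U)\geq3$. Hence $U=U_0\oplus H$ for some $H\in C$. Conversely all these subspaces lie in $X_{\mathfrak a}$. ∎

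**Lemma 11.** *For a two-step flag variety outside the three cases listed in Theorem E, some $X_{\mathfrak a}$ is an elliptic curve.*

*Proof.* Either $n_1,n_2,n_3\geq2$, in which case we put $\epsilon=1$, or $n_1=1$, $n_2\geq3$ and $n_3\geq5$, in which case we put $\epsilon=2$. Choose decompositions
$$V=E\oplus E'\oplus V_0,\qquad E=E_0\oplus E_1,\qquad E'=E_0'\oplus E_1',$$
with $\dim E=n_1+\epsilon$, $\dim E'=n_3+1$, $\dim E_1=3$ and $\dim E_1'=3\epsilon$. For general maps $\varphi_1,\varphi_2,\varphi_3\colon E_1'\to E_1$ put
$$C=\{[v]\in\mathbb P(E_1')\mid\dim\langle\varphi_1v,\varphi_2v,\varphi_3v\rangle\leq3-\epsilon\}.$$
For $\epsilon=1$ this is a smooth plane cubic. For $\epsilon=2$ it is the intersection of $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ with a general $\mathbb P^5$. In both cases $C$ is an elliptic curve, on which the span has dimension exactly $3-\epsilon$. Extending all maps by zero, let
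$$\mathfrak a=\langle\varphi_1,\varphi_2,\varphi_3\rangle+\operatorname{Hom}(E',E_0)+\operatorname{Hom}(E_0',E).$$
For non-zero $v\in E'$ we have $\dim\mathfrak av\geq n_1$, with equality exactly when $[v]\in C$.

A flag lies in $X_{\mathfrak a}$ if and only if $\mathfrak aV\subseteq U_2$, $\mathfrak aU_2\subseteq U_1$ and $\mathfrak aU_1=0$. For such a flag the projection of $U_2$ to $E'$ is non-zero for dimension reasons, and its projectivisation lies in $C$. So this projection is a line $\mathbf kv$ with $[v]\in C$. It follows that $U_2=E\oplus V_0\oplus\mathbf kv$ and $U_1=\mathfrak av$. Conversely all these flags lie in $X_{\mathfrak a}$. ∎

Together with Propositions 8 and 9, this proves Theorem E.

### 4.3. Cycles of torus-invariant curves

In the other types we use cycles of rational curves. Let $P$ be maximal. The $T$-fixed points $x_\mu$ of $X$ are indexed by the coweights $\mu\in\mathrm W\omega_k^\vee$, with $\mathfrak n_{x_\mu}=\bigoplus_{\langle\delta,\mu\rangle>0}\mathfrak g_{-\delta}$.

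There are finitely many irreducible $T$-invariant curves [Ca]. Those through $x_\mu$ are indexed by the roots $\gamma$ with $\langle\gamma,\mu\rangle>0$. The curve $C_{\mu,\gamma}\cong\mathbb P^1$ is the closure of the orbit of $x_\mu$ under the root subgroup of $\gamma$. It joins $x_\mu$ to $x_{s_\gamma\mu}$.

For a set of roots $A$ let $\mathfrak a=\bigoplus_{\delta\in A}\mathfrak g_{-\delta}$. Let $\Gamma_A$ be the graph of fixed points and invariant curves contained in $X_{\mathfrak a}$, drawn with straight edges in the space of coweights. Its vertices are the $\mu$ which are positive on $A$. The curve $C_{\mu,\gamma}$ is an edge if and only if the root subgroup of $\gamma$ keeps $\mathfrak a$ inside $\mathfrak n_{x_\mu}$. This means that
$$\langle\delta-j\gamma,\mu\rangle>0\quad\text{whenever }\delta\in A,\ j\geq0,\ \delta-j\gamma\in\mathrm R\cup\{0\}.\tag{4.2}$$
If $\gamma$ is long, the $\gamma$-string through a root $\delta\neq\pm\gamma$ has at most two elements. So for long $\gamma$, condition (4.2) holds as soon as both $\mu$ and $s_\gamma\mu$ are vertices.

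**Lemma 12.** *Suppose that a connected component of $\Gamma_A$ is a cycle which is not the boundary of a plane convex polygon. Then the union $C$ of its curves satisfies the hypothesis of Proposition 9.*

*Proof.* A cycle of rational curves has $\mathrm H^1(C,\mathcal O_C)\neq0$. Let $Y$ be an irreducible component of $X_{\mathfrak a}$ meeting $C$. It is $T$-invariant, so $Y\cap C$ contains a fixed point $x_\mu$. If $\dim Y\leq1$, then $Y\subseteq C$.

Suppose that $\dim Y\geq2$. A general point of $Y$ has a $T$-orbit of dimension at least two. It also lies in the open cell around $x_\mu$, which a one-parameter subgroup of $T$ contracts to $x_\mu$. So the closure of its orbit contains $x_\mu$.

The orbits in this closure correspond to the faces of a convex polytope, whose vertices are the coweights of the fixed points in the closure [GKZ, Chapter 5]. The boundary of a two-dimensional face containing $\mu$ is a cycle in $\Gamma_A$ through $\mu$. It must be the given cycle, contrary to the assumption. ∎

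### 4.4. Non-vanishing in types B, D and E

The cases not covered by Theorem A are $3\leq k\leq n-2$ in types $\mathrm B_n$ and $\mathrm D_n$, $3\leq k\leq5$ in type $\mathrm E_6$, $2\leq k\leq6$ in type $\mathrm E_7$, and $1\leq k\leq7$ in type $\mathrm E_8$.

In each case there are long roots $\tau_1,\dots,\tau_4$ of $L$ which together with $\alpha_k$ form a basis of a subsystem $\mathrm R'$ of type $\mathrm D_5$. Here $\alpha_k$ is joined to $\tau_2,\tau_3,\tau_4$, and $\tau_1$ is joined to $\tau_2$. In types B and D we take the roots $\pm e_i\pm e_j$ with $k-2\leq i<j\leq k+2$. In type E we use Table 2.

| $k$ | $\tau_1$ | $\tau_2$ | $\tau_3$ | $\tau_4$ |
|---|---|---|---|---|
| 1 | $\alpha_8$ | $\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7$ | $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$ | $\alpha_3$ |
| 2 | $\alpha_7$ | $\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$ | $\alpha_3+\alpha_4+\alpha_5$ | $\alpha_4$ |
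| 3 | $\alpha_6$ | $\alpha_2+\alpha_4+\alpha_5$ | $\alpha_1$ | $\alpha_4$ |
| 4 | $\alpha_1$ | $\alpha_3$ | $\alpha_2$ | $\alpha_5$ |
| 5 | $\alpha_1$ | $\alpha_2+\alpha_3+\alpha_4$ | $\alpha_4$ | $\alpha_6$ |
| 6 | $\alpha_1$ | $\alpha_2+\alpha_3+2\alpha_4+\alpha_5$ | $\alpha_5$ | $\alpha_7$ |
| 7 | $\alpha_1$ | $\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+\alpha_6$ | $\alpha_6$ | $\alpha_8$ |

*Table 2. Subsystems of type $\mathrm D_5$.*

**Lemma 13.** *In these cases some $\Gamma_A$ has a connected component which is a pentagon with affinely independent vertices.*

*Proof.* We identify weights and coweights using the scalar product, and put $\mu=\omega_k^\vee$. Write $\mathrm R'=\{\pm f_i\pm f_j\}$ for orthonormal vectors $f_i$ indexed by $\mathbb Z/5=\{0,\pm1,\pm2\}$. Since $\alpha_k$ is the trivalent node, we can arrange that
$$(f_0,\mu)=(f_{\pm2},\mu)=1,\qquad(f_{\pm1},\mu)=0.$$
Put $\sigma_j=f_{j-1}+f_{j+1}$ and $\mu_j=\mu+\sigma_0-\sigma_j$. The $\sigma_j$ are linearly independent, so the $\mu_j$ are affinely independent. Let
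$$A=\{\delta\in\mathrm R\mid(\delta,\mu_j)>0\text{ for all }j\}.$$
The permutations $i\mapsto\pm i+j$ of the $f_i$ are elements of $\mathrm W$. They permute the $\mu_j$ transitively and preserve $A$.

The reflections in the long roots $f_2-f_1$ and $f_{-2}-f_{-1}$ send $\mu=\mu_0$ to $\mu_{-2}$ and $\mu_2$. So the $\mu_j$ form a pentagon in $\Gamma_A$. By symmetry it remains to show that no other $\gamma\in\mathrm R_X$ gives an edge at $\mu$. By (4.2) it suffices to find $\delta\in A$ with
$$(\delta,\gamma)>0\quad\text{and}\quad(\delta,\mu)\leq(\gamma,\mu).\tag{4.3}$$

The four roots
$$f_0+f_1,\qquad f_0+f_{-1},\qquad f_1+f_2,\qquad f_{-1}+f_{-2}\tag{4.4}$$
lie in $A$ and have scalar product 1 with $\mu$. We may therefore assume that $\gamma$ has non-positive scalar product with each of them. In $\mathrm R'\cap\mathrm R_X$ this leaves only $f_2-f_1$ and $f_{-2}-f_{-1}$, so we may assume $\gamma\notin\mathrm R'$. We may also assume $\gamma\notin A$, as otherwise $\delta=\gamma$ works.

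Every root $\delta\in\mathrm R_X\setminus\mathrm R'$ has $|(\delta,\sigma_j)|\leq1$, and
$$(\delta,\mu_j)=(\delta,\mu)+(\delta,\sigma_0)-(\delta,\sigma_j).\tag{4.5}$$
In particular it lies in $A$ if $(\delta,\sigma_0)=1$. Two cases remain for $\gamma$.

*Case $(\gamma,\sigma_0)=-1$.* The root $\gamma$ is long, because the short roots $-f_{\pm1}$ in type B are not in $\mathrm R_X$. Put $\delta=\gamma+\sigma_0$. Then $(\delta,\mu)=(\gamma,\mu)$ and $(\delta,\sigma_0)=1$, so $\delta\in A$. As $(\delta,\gamma)=1$, condition (4.3) holds.

*Case $(\gamma,\sigma_0)=0$.* Since $\gamma\notin A$, equation (4.5) forces $(\gamma,\mu)=1$ and $(\gamma,\sigma_j)=1$ for some $j$. The projection of $\gamma$ to the span of $\mathrm R'$ is a minuscule weight of $\mathrm R'$. So it is some $f_i$, or of the form $\frac12\sum\pm f_i$. The first option is excluded by (4.4).

In the second option, let $S$ be the set of indices with a plus sign. It contains exactly one of $\pm1$, and by symmetry we may assume $1\in S$. By (4.4) it contains neither $0$ nor $2$. As $\#S\geq2$, we get $S=\{1,-2\}$. Put $\delta=\gamma+f_0-f_{-2}$. Then $(\delta,\mu)=1$, $(\delta,\sigma_0)=0$, and $(\delta,\sigma_j)\leq0$ for all $j$. So $\delta\in A$ by (4.5), and $(\delta,\gamma)=1$ gives (4.3). ∎

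### 4.5. Non-vanishing in type $\mathrm F_4$

We now use coordinates $\varepsilon_0,\dots,\varepsilon_3$ in which the short roots are $\pm\varepsilon_i\pm\varepsilon_j$, and the long roots are $\pm2\varepsilon_i$ and $(\pm1,\pm1,\pm1,\pm1)$. The simple roots are
$$\alpha_1=(1,-1,-1,-1),\quad\alpha_2=2\varepsilon_3,\quad\alpha_3=\varepsilon_2-\varepsilon_3,\quad\alpha_4=\varepsilon_1-\varepsilon_2.$$
Coweights $\mu=(\mu_0,\dots,\mu_3)$ are written in the dual coordinates.

**Lemma 14.** *For $(\mathrm F_4,\alpha_2)$ and $(\mathrm F_4,\alpha_3)$, some $\Gamma_A$ is a hexagon which does not bound a plane convex polygon.*

*Proof.* The orbit of $\omega_2^\vee$ consists of the signed permutations of $\frac12(3,1,1,1)$ and $(1,1,1,0)$. Take
$$A=\{\varepsilon_0\pm\varepsilon_i\mid i=1,2,3\}\cup\{(1,1,1,1),(1,-1,-1,-1)\}.$$
The vertices are given by $\mu_0>|\mu_i|$ for $i=1,2,3$ and $\mu_0>|\mu_1+\mu_2+\mu_3|$. They are the six coweights $\frac12(3,\sigma)$ with $\sigma\in\{\pm1\}^3$ not constant.

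A reflection between two vertices changes one or two signs. A change of one sign is along a long root, and so gives an edge. A change of the signs in positions $i,j$ is along $\gamma=\sigma_i\varepsilon_i+\sigma_j\varepsilon_j$. Let $l$ be the third position, and put $\delta=\varepsilon_0-\sigma_l\varepsilon_l$. Then $\delta-\gamma=(1,-\sigma)$ is a root vanishing on $\mu$, so (4.2) fails. Thus $\Gamma_A$ is the graph of a cube with two opposite vertices removed, which is a non-planar hexagon.

The orbit of $\omega_3^\vee$ consists of the signed permutations of $(2,1,1,0)$. Take
$$A=\{\varepsilon_0\pm\varepsilon_3,\ (1,1,1,1),\ (1,-1,-1,-1)\}.$$
The vertices are given by $\mu_0>|\mu_3|$ and $\mu_0>|\mu_1+\mu_2+\mu_3|$. They are the six coweights $(2,\sigma)$, where $\sigma$ is a permutation of $(1,0,-1)$. Edges can only lie along roots $\varepsilon_i-\varepsilon_j$ with $i,j\geq1$.

For $\gamma=\pm(\varepsilon_1-\varepsilon_2)$, choose $\delta=\varepsilon_0\pm\varepsilon_3$ with $\langle\delta,\mu\rangle=2-|\sigma_3|$. Then $\delta-\gamma$ is a root, and its value on $\mu$ is $2-|\sigma_3|-|\sigma_1-\sigma_2|=0$. So (4.2) fails.

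For $\gamma=\pm(\varepsilon_i-\varepsilon_3)$ with $i=1,2$, the only elements $\delta-j\gamma$ with $j\geq1$ in (4.2) are among $\varepsilon_0\pm\varepsilon_i$. These are positive on $\mu$, so (4.2) holds.

The edges are therefore given by the transpositions $(1\,3)$ and $(2\,3)$, and they form a hexagon. The edge from $(2,1,0,-1)$ to $(2,-1,0,1)$ passes through the barycentre of the vertices, so this hexagon does not bound a convex polygon. ∎

*Proof of Theorem C.* Lemmas 10, 13 and 14 cover all generalised Grassmannians outside Theorem A. Together with Lemma 12, they show that Proposition 9 applies in every case. ∎

*Proof of Corollary D.* For $r\geq\dim X$ a general tuple in $\mathfrak n_x^{\oplus r}$ spans $\mathfrak n_x$, and hence determines $x$. So $Z_r$ is a resolution of the normalisation of the affine variety $G\cdot\mathfrak n^{\oplus r}$. This normalisation has rational singularities if and only if $\mathrm H^q(Z_r,\mathcal O)=0$ for all $q\geq1$. By (4.1) this holds for the varieties in Theorem A, and by Proposition 9 it fails for all others. ∎
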